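# General vector bundles on plane curves of small degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restriction theorems of Mehta–Ramanathan, Flenner and Bogomolov require a curve whose degree is large in terms of the bundle. We show that no such condition is needed for a general stable bundle on the projective plane. Whatever its rank and Chern classes, it is balanced on a general rational curve of every degree and semistable on a general curve of every degree at least 3. In characteristic zero it is stable on a general curve of every degree at least 4. Both bounds are sharp. We also determine the splitting type of a general Steiner bundle on $\mathbb P^n$ on a general rational curve of any degree. The proofs use the description of bundles on a cycle of lines by gluing matrices.

## 1. Introduction

Restriction to curves is one of the main tools in the study of vector bundles on projective varieties (see e.g. [HuL, Chapters 3 and 7]). This article concerns the following problem. Let $E$ be a general stable bundle on $\mathbb P^2$, and fix a degree $d$. What is the splitting type of $E$ on a general rational curve of degree $d$, and is $E$ stable on a general smooth curve of degree $d$?

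For large $d$ the second question is answered by a classical result.

**Theorem 1.1** ([MR1, MR2]). *A slope (semi)stable bundle on $\mathbb P^2$ is (semi)stable on a general curve of sufficiently large degree.*

The effective versions of this theorem involve the rank [Fl] or the discriminant [Bo, La, Ko]. The first question has a classical answer for lines: on a general line, the degrees of the summands of a general stable bundle differ by at most one [HiL, LP]. We answer both questions in every degree.

We use the following conventions.

- The ground field $k$ is algebraically closed. A *curve* is reduced and projective, with at most nodes as singularities.
- For a bundle on $\mathbb P^n$, we write $r$ for the rank, $c$ for the first Chern class, and $\mu=c/r$.
- A bundle is *simple* if all its endomorphisms are scalars.
- A bundle $F$ on a smooth connected curve is *balanced* if, for a general line bundle $A$ of each degree, $H^0(F\otimes A)=0$ or $H^1(F\otimes A)=0$. On $\mathbb P^1$ this means $F\cong\mathcal O(q+1)^{e}\oplus\mathcal O(q)^{r-e}$.

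A simple bundle $E$ on $\mathbb P^2$ has $\operatorname{Ext}^2(E,E)=\operatorname{Hom}(E,E(-3))^*=0$. It therefore belongs to a family of simple bundles with smooth irreducible base and surjective Kodaira–Spencer maps. A *general deformation* of $E$ is a general member of such a family. For stable bundles this amounts to taking a general point of the moduli space.

**Theorem 1.2.** *Let $E$ be a general deformation of a simple vector bundle on $\mathbb P^2$.*

1. *For every $d\ge1$, the pull-back of $E$ under a general map $\mathbb P^1\to\mathbb P^2$ of degree $d$ is balanced.*
2. *For every $d\ge3$, the restriction of $E$ to a general curve of degree $d$ is semistable.*

*If $\operatorname{char}k=0$, the following also hold.*

3. *If $E$ is slope stable and $d\ge4$, the restriction of $E$ to a general curve of degree $d$ is stable.*
4. *For every $d\ge1$ and $0\le g\le\binom{d-1}2$, the pull-back of $E$ to the normalization of a general irreducible nodal plane curve of degree $d$ and geometric genus $g$ is balanced.*

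One dense open set of bundles serves for all $d$ and $g$. Exceptional bundles are rigid, so the theorem applies to each of them.

In higher dimension we consider *Steiner bundles*, given by exact sequences
$$0\to\mathcal O_{\mathbb P^n}(-1)^t\xrightarrow{\;M\;}\mathcal O_{\mathbb P^n}^{\,t+r}\to E\to0,\qquad r\ge n\ge2,\quad t\ge1. \tag{1.1}$$
The essential case is
$$t^2+(t+r)^2-(n+1)\,t\,(t+r)\le1. \tag{1.2}$$
The other cases reduce to this one by Remark 7.5.

**Theorem 1.3.** *Assume (1.2), and let $E$ be defined by a general matrix $M$.*

1. *For every $d\ge1$, the pull-back of $E$ under a general map $\mathbb P^1\to\mathbb P^n$ of degree $d$ is balanced.*
2. *For fixed $g\ge1$ and $d\ge g+n$, the pull-back of $E$ to a general nonspecial curve of genus $g$ and degree $d$ is balanced.*

The closest earlier result is due to Huizenga [Hu, Theorem 1.7]. He showed that every slope of a semistable Steiner bundle is attained by a bundle which is balanced on a rational curve, after the rank and the first Chern class are replaced by a sufficiently large multiple. Coskun, Huizenga and Smith [CHS] proved slope stability without passing to a multiple. Theorem 1.3 removes the multiple from the restriction theorem, and covers all degrees as well as curves of higher genus. Theorem 1.2 extends it from Steiner bundles to all moduli spaces of stable bundles on the plane. For the tangent bundle, the corresponding results are due to Ramella [Ra] and Larson [Lr]; see also the survey [CLV].

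Our method is to restrict the bundle to a cycle $Z$ of $n+1$ lines, which is a degenerate elliptic curve. Bundles on $Z$ are described by gluing matrices, as in the work of Drozd and Greuel [DG]; see [BDG] for the plane case. Simplicity implies that the gluing matrices of $E|_Z$ are general, apart from one condition on their determinants. We may therefore specialize them to cyclic permutations. The resulting degree sequences are of the kind that occurs in the classification of simple bundles on a nodal cubic [Bu]. Rational curves are then degenerated to chains of lines winding around $Z$. Smooth plane curves are degenerated to unions of lines, and we average over the triangles they contain.

Restriction to an anticanonical curve is a familiar device for exceptional bundles [KO], and the case $d=3$ of Theorem 1.2(2) is probably known to experts. The point here is that one singular cubic controls curves of all degrees.

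**Organization of the material.** Section 2 collects the degeneration lemmas. In Section 3 we describe bundles on $Z$ by matrices, and in Section 4 we show that simplicity makes these matrices general. Section 5 proves Theorem 1.3 and parts (1) and (4) of Theorem 1.2. Section 6 proves parts (2) and (3). Section 7 contains examples showing sharpness, and Section 8 gives two consequences.

## 2. General approach

### Balanced bundles on nodal curves

**Definition 2.1.** A bundle $F$ of rank $r$ on a connected curve is *balanced* if there are line bundles $A_+$ and $A_-$ such that
$$H^1(F\otimes A_+)=0,\quad \chi(F\otimes A_+)<r,\qquad H^0(F\otimes A_-)=0,\quad \chi(F\otimes A_-)>-r .$$

On a smooth curve this agrees with the earlier definition. Indeed, $\deg A_+$ is the least degree for which $\chi\ge0$, and $\deg A_-$ is the greatest for which $\chi\le0$. Adding points to $A_+$ preserves the vanishing of $H^1$, and subtracting points from $A_-$ preserves that of $H^0$.

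Being balanced is an open condition in flat families of curves with bundles. This follows from semicontinuity, since a line bundle on a fiber extends after an étale base change.

**Lemma 2.2.** *Let $\nu:C'\to C$ identify two smooth points $p,q$ to a node. Let $F$ be a bundle on $C$ and $A'$ a line bundle on $C'$. There is a line bundle $A$ on $C$ with*
$$\chi(F\otimes A)=\chi(\nu^*F\otimes A'),\qquad h^i(F\otimes A)\le h^i(\nu^*F\otimes A')\quad(i=0,1).$$
*In particular, if $\nu^*F$ is balanced, so is $F$.*

*Proof.* Trivialize the fibers of $A'(p)$ at $p$ and $q$. For $\lambda\in k$, let $A_\lambda\subset\nu_*(A'(p))$ consist of the sections $\sigma$ with $\sigma(p)=\lambda\sigma(q)$. These sheaves form a flat family over the affine line. We have $A_0=\nu_*A'$, and $A_\lambda$ is invertible for $\lambda\neq0$. By semicontinuity a general $A_\lambda$ has the required properties. ∎

### Smoothing

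A map $f:C\to\mathbb P^n$ is *nonspecial* if $H^1(C,f^*\mathcal O(1))=0$. Nonspecial maps of given degree from smooth curves of given genus form an irreducible family. Indeed, such a map consists of a curve, a nonspecial line bundle and $n+1$ generating sections.

**Lemma 2.3.** *Let $f:C\to\mathbb P^n$ be a nonspecial map of degree $d$ from a connected curve of arithmetic genus $g$. If $f^*E$ is balanced, then so is the pull-back of $E$ under a general nonspecial map of degree $d$ from a smooth curve of genus $g$.*

*Proof.* Choose a smoothing of $C$. After an étale base change, $f^*\mathcal O(1)$ extends to it. Its sections extend because $H^1$ vanishes, so $f$ extends. Now use openness and irreducibility. ∎

**Lemma 2.4.** *If a bundle $E$ of rank $r$ on $\mathbb P^n$ is balanced on general rational curves of degrees $1,\dots,r$, then it is balanced on a general rational curve of every degree.*

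*Proof.* We pass from $d$ to $d+r$. Choose maps $f_i:C_i=\mathbb P^1\to\mathbb P^n$, of degree $r$ for $i=1$ and degree $d$ for $i=2$, which have balanced pull-backs and pass through the same general point. Glue them there to a map $f$ from $C_1\cup_pC_2$.

We have $f_1^*E\cong\mathcal O(c)^r$. Extend the line bundles $A_\pm$ from $C_2$ by giving them degree $-c$ on $C_1$. The kernel of the restriction of $f^*E\otimes A_\pm$ to $C_2$ is $\mathcal O_{C_1}(-1)^r$, which has no cohomology. Thus $f^*E$ is balanced, and Lemma 2.3 applies. ∎

## 3. Matrix problem for a cycle of lines

Put $m=n+1$. Let $Z=\bigcup_{j\in\mathbb Z/m}L_j\subset\mathbb P^n$, where $L_j$ joins the coordinate points numbered $j-1$ and $j$. For $n=2$ this is the triangle $x_0x_1x_2=0$. We have $\omega_Z\cong\mathcal O_Z$. For every bundle $F$ on $Z$, the trace therefore gives a perfect pairing
$$\operatorname{End}(F)\times H^1(Z,\mathcal End\,F)\to k .$$

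**Definition 3.1.** Let $(E_s)_{s\in S}$ be a family of bundles on $\mathbb P^n$ with smooth irreducible base, and let
$$\kappa_s:T_sS\to H^1(Z,\mathcal End\,E_s|_Z)$$
be the Kodaira–Spencer map of its restriction to $Z$. The family is *complete along $Z$* if, for each $s$, every endomorphism of $E_s|_Z$ which annihilates the image of $\kappa_s$ is a scalar.

In particular, $\kappa_s$ then has corank at most one.

### Gluing matrices

Let $B_j$ be the balanced bundle of rank $r$ and degree $c$ on $L_j$, with fixed bases of its fibers at the two nodes. A tuple
$$g=(g_j)\in G=\mathrm{GL}_r^{\,m}$$
defines a bundle $B(g)$ on $Z$, in which $g_j$ glues $B_j$ to $B_{j+1}$. Every bundle with restrictions $B_j$ arises in this way. The connected group $H=\prod_j\operatorname{Aut}B_j$ acts on $G$, and its orbits are the isomorphism classes.

Since $H^1(\mathcal End\,B_j)=0$, the normalization sequence gives an exact sequence
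$$\operatorname{Lie}H\to T_gG\to H^1(Z,\mathcal End\,B(g))\to0. \tag{3.1}$$
The second map is the Kodaira–Spencer map of the family $B(g)$.

The class of $\det B(g)$ is given by the scalar $\prod_j\det g_j\in k^*$. The tuples with $\det B(g)\cong\mathcal O_Z(c)$ thus form an irreducible hypersurface $G_0\subset G$.

**Proposition 3.2.** *Let $(E_s)$ be complete along $Z$, and let $U\subset G_0$ be open and nonempty. For general $s$ we have $E_s|_Z\cong B(g)$ for some $g\in U$.*

*Proof.* The restriction map
$$H^1(Z,\mathcal End\,E_s|_Z)\to H^1(L_j,\mathcal End\,E_s|_{L_j})$$
is dual to the inclusion of the endomorphisms which vanish on all the other lines. No nonzero scalar is of this kind. Hence the family $E_s|_{L_j}$ has surjective Kodaira–Spencer maps. Every bundle on $\mathbb P^1$ deforms to a balanced one, so after shrinking $S$ we may assume $E_s|_{L_j}\cong B_j$ for all $s$ and $j$.

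The choices of these isomorphisms form a principal $H$-bundle $P\to S$. The gluing matrices define an equivariant morphism $\gamma:P\to G$, with image in $G_0$. The image of the differential of $\gamma$ contains the image of $\operatorname{Lie}H$, and it maps onto the image of $\kappa_s$ in (3.1). So the differential has corank at most one. Since $P$ is smooth and irreducible, $\gamma$ dominates $G_0$. The open set $\gamma^{-1}(U)$ is therefore nonempty, and its image in $S$ is open and dense. ∎

## 4. Simplicity and completeness

**Lemma 4.1.** *A family of simple bundles on $\mathbb P^2$ with smooth irreducible base and surjective Kodaira–Spencer maps is complete along $Z$.*

*Proof.* For a member $E$ of the family, consider the exact sequence
$$H^1(\mathcal End\,E)\to H^1(Z,\mathcal End\,E|_Z)\to H^2(\mathcal End\,E(-3))=\operatorname{End}(E)^*=k .$$
It shows that $\kappa_s$ has corank at most one. The identity annihilates the image of $\kappa_s$, because the determinant is constant in the family. Hence the identity spans the annihilator. ∎

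Put $b=t+r$. Call the matrix $M$ in (1.1) *simple* if every pair of constant matrices $(\alpha,\beta)$ with $\beta M=M\alpha$ is scalar. Equivalently, $M$ has only scalar endomorphisms as a representation of the Kronecker quiver with $n+1$ arrows. By a theorem of Kac [Ka, Theorem 4], a general $M$ is simple when $n\ge2$ and (1.2) holds. Since $r\ge n$, a general $M$ is also injective on every fiber.

**Lemma 4.2.** *The family of Steiner bundles defined by the simple, fiberwise injective matrices $M$ is complete along $Z$.*

*Proof.* Put $F=E|_Z$. Let $p:\mathcal O_Z^b\to F$ be the projection, and let $\xi\in\operatorname{Ext}^1_Z(F,\mathcal O_Z(-1)^t)$ be the class of the restriction of (1.1). Up to sign, $\kappa$ sends a tangent vector $M'$ to $p\circ M'\circ\xi$. Restriction identifies linear forms with $H^0(\mathcal O_Z(1))$, so $M'$ ranges over all of $\operatorname{Hom}_Z(\mathcal O_Z(-1)^t,\mathcal O_Z^b)$.

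Suppose that $\varphi\in\operatorname{End}F$ annihilates the image of $\kappa$. Then $\operatorname{tr}(M'\circ\xi\circ\varphi\circ p)=0$ for all $M'$. Serre duality gives
$$\xi\circ\varphi\circ p=0\quad\text{in }\operatorname{Ext}^1_Z(\mathcal O_Z^b,\mathcal O_Z(-1)^t).$$
Hence $\varphi p=p\beta$ for some constant matrix $\beta$. It follows that $\beta M=M\alpha$ on $Z$ for some constant matrix $\alpha$. As $Z$ spans $\mathbb P^n$, this identity holds on $\mathbb P^n$. Thus $\beta$ is a scalar, and so is $\varphi$. ∎

## 5. Chains of lines

Let $C_d=K_1\cup\dots\cup K_d$ be a chain of projective lines. Let
$$w_d:C_d\to Z\subset\mathbb P^n$$
map $K_l$ isomorphically onto $L_{l\bmod m}$ and send $K_l\cap K_{l+1}$ to $L_l\cap L_{l+1}$. This is a nonspecial map of degree $d$.

**Lemma 5.1.** *A line bundle $N$ on $C_d$ which has degree at least $-1$ on every connected subchain satisfies $H^1(N)=0$.*

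*Proof.* Otherwise there is a nonzero map $N\to\omega_{C_d}$. Let $Y$ be a maximal connected union of components on which this map is not identically zero. The map vanishes where $Y$ meets the other components, so it induces an injection $N|_Y\to\omega_Y$. This gives $\deg N|_Y\le-2$, a contradiction. ∎

### A cyclic gluing

For $i\in\mathbb Z$ put
$$\varepsilon_i=\lfloor(i+1)\mu\rfloor-\lfloor i\mu\rfloor .$$
This sequence has period $r$, takes only the values $\lfloor\mu\rfloor$ and $\lceil\mu\rceil$, and has sum $c$ over a period. Thus $B_j=\bigoplus_{i\in\mathbb Z/r}\mathcal O_{L_j}(\varepsilon_i)$. Define a bundle $B$ on $Z$ by gluing the $i$-th summand on $L_j$ to the $(i+1)$-st summand on $L_{j+1}$, for all $i$ and $j$.

**Lemma 5.2.** *The bundle $w_d^*B$ is balanced for every $d\ge1$.*

*Proof.* The pull-back is a direct sum of $r$ line bundles. Let $N$ be the one with degrees $\varepsilon_i,\dots,\varepsilon_{i+d-1}$. For $0\le l\le d$, its degree on $K_1\cup\dots\cup K_l$ is
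$$\sigma_l=\lfloor(i+l)\mu\rfloor-\lfloor i\mu\rfloor\in\{\lfloor l\mu\rfloor,\lceil l\mu\rceil\}.$$

Put $a_l=\lceil l\mu\rceil$ for $0\le l<d$, and $a_d=\lfloor d\mu\rfloor+1$. Let $A_+$ have degree $-a_l$ on $K_1\cup\dots\cup K_l$. All the numbers $\sigma_l-a_l$ lie in $\{-1,0\}$. The degree of $N\otimes A_+$ on a subchain is a difference of two of them, so it is at least $-1$. Since $A_+$ does not depend on $N$, Lemma 5.1 gives
$$H^1(w_d^*B\otimes A_+)=0,\qquad\chi(w_d^*B\otimes A_+)=dc-r\lfloor d\mu\rfloor<r .$$

Next put $a'_l=\lfloor l\mu\rfloor$ for $0\le l<d$, and $a'_d=\lceil d\mu\rceil-1$. Let $A'$ have degree $a'_l$ on $K_1\cup\dots\cup K_l$. All the numbers $a'_l-\sigma_l$ lie in $\{-1,0\}$, so $H^1(N^{-1}\otimes A')=0$. For $A_-=\omega_{C_d}\otimes A'^{-1}$, Serre duality gives
$$H^0(w_d^*B\otimes A_-)=0,\qquad\chi(w_d^*B\otimes A_-)=dc-r\lceil d\mu\rceil>-r. \qquad∎$$

**Proposition 5.3.** *Let $(E_s)$ be complete along $Z$, and fix $d\ge1$. Then $w_d^*E_s$ is balanced for general $s$.*

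*Proof.* The set $U$ of those $g\in G_0$ for which $w_d^*B(g)$ is balanced is open. The line bundles of multidegree zero on $Z$ form the divisible group $k^*$. Hence a twist of $B$ by one of them has determinant $\mathcal O_Z(c)$. Twisting preserves balancedness, so $U$ is nonempty by Lemma 5.2. Apply Proposition 3.2. ∎

### Rational curves

*Proof of Theorems 1.2(1) and 1.3(1).* By Section 4, both families are complete along $Z$. Apply Proposition 5.3 and Lemma 2.3 for $d=1,\dots,r$. This gives one dense open set of bundles, and Lemma 2.4 applies to each of its members. ∎

### Curves of higher genus

*Proof of Theorem 1.2(4).* A general map $f:\mathbb P^1\to\mathbb P^2$ of degree $d$ is the normalization of a curve with $\binom{d-1}2$ nodes, and $f^*E$ is balanced by part (1). Choose $g$ of the nodes. Let $C$ be obtained from $\mathbb P^1$ by identifying the corresponding $g$ pairs of points. By Lemma 2.2, the pull-back of $E$ to $C$ is balanced.

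By Severi's theorem, the chosen nodes of the plane curve can be smoothed while the others are preserved. Normalize this family along the preserved nodes. We obtain a family of curves mapping to $\mathbb P^2$, with special fiber $C$ and smooth general fiber of genus $g$. On the general fiber the pull-back of $E$ is balanced, by openness. Irreducible nodal plane curves of given degree and genus form an irreducible variety [Ha], so the assertion follows. ∎

*Proof of Theorem 1.3(2).* Here $d\ge m$. By Proposition 5.3 we may assume that $w_d^*E$ is balanced.

Let $v_0,\dots,v_d$ be the points of $C_d$ lying over the coordinate points, in their natural order. A section of $w_d^*\mathcal O(1)$ is given by its values $z_0,\dots,z_d$ at these points, which are arbitrary. Put $y_l=z_l-z_{l+m}$ for $0\le l\le d-m$.

We claim that there are $d-n$ disjoint pairs of smooth points of $C_d$ with the following two properties. The points of each pair have the same image in $\mathbb P^n$, and the conditions that a section take equal values on the pairs are independent.

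If $d=m$, take the pair $(v_0,v_m)$, whose condition is $y_0=0$. If $d>m$, choose distinct $\lambda_0,\dots,\lambda_{d-m}\in k^*$. For $1\le l\le d-m$, take the points of $K_l$ and $K_{l+m}$ over the point $(1:\lambda_l)$ of $L_l$. Take also the points of $K_1$ and $K_{1+m}$ over $(1:\lambda_0)$. The resulting conditions are
$$y_0+\lambda_0y_1=0,\qquad y_{l-1}+\lambda_ly_l=0\quad(1\le l\le d-m).$$
They force all the $y_l$ to vanish, which proves the claim.

Identify $g\le d-n$ of these pairs. We obtain a curve $C$ of arithmetic genus $g$ and a map $f:C\to\mathbb P^n$ with $h^0(f^*\mathcal O(1))=d+1-g$. Thus $f$ is nonspecial. By Lemma 2.2 the bundle $f^*E$ is balanced, and Lemma 2.3 completes the proof. ∎

## 6. Smooth plane curves

Let $E$ be a bundle on $\mathbb P^2$, and let $Y$ be a union of lines, no three of them concurrent. A *system of rank $\rho$* on $Y$, where $0<\rho<r$, is a choice of a subbundle $F_L\subset E|_L$ of rank $\rho$ for each line $L\subset Y$. For a line $L$ and a node $y=L\cap L'$, put
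$$e_L=\deg F_L-\rho\mu,\qquad\delta_y=\rho-\dim\big(F_L(y)\cap F_{L'}(y)\big)\ge0 .$$
Let $F^\sharp\subset E|_Y$ consist of the sections whose restriction to every $L$ lies in $F_L$. It is the kernel of the surjection
$$\bigoplus_LF_L\to\bigoplus_y\big(F_L(y)+F_{L'}(y)\big).$$
Hence
$$\chi(F^\sharp)-\frac\rho r\,\chi(E|_Y)=\sum_Le_L-\sum_y\delta_y. \tag{6.1}$$

### Triangles

**Lemma 6.1.** *Let $E$ be a general deformation of a simple bundle on $\mathbb P^2$, and let $T$ be a general triangle.*

*(a) Every system on $T$ satisfies $\sum e_L\le\sum\delta_y$.*

*(b) If $\operatorname{char}k=0$, then $E|_T$ has only finitely many subbundles of rank $\rho$ which have degree $\rho\mu$ on each of the three lines.*

*Proof.* It suffices to treat $T=Z$ and a general member of a family complete along $Z$. Indeed, we may then apply the result to the family of translates parametrized by $S\times\mathrm{PGL}_3$.

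(a) By Proposition 5.3, the bundle $w_{3r}^*E$ is balanced. Its degree is divisible by $r$, so its twist by $A_+$ has no cohomology. Identify the end points $v_0$ and $v_{3r}$ of the chain. This gives an étale cover $\pi:Z'\to Z$ of degree $r$. By Lemma 2.2 there is a line bundle $A'$ on $Z'$ such that $\pi^*E\otimes A'$ has no cohomology. Thus $A=\pi_*A'$ is a vector bundle on $Z$ with
$$H^0(E|_Z\otimes A)=H^1(E|_Z\otimes A)=0 .$$
For a system of rank $\rho$ it follows that $H^0(F^\sharp\otimes A)=0$. By Riemann–Roch,
$$r\chi(F^\sharp)+\rho\deg A=\chi(F^\sharp\otimes A)\le0,\qquad \chi(E|_Z)+\deg A=0 .$$
Together with (6.1), this proves (a).

(b) Let $Q\to S$ be the scheme parametrizing these subbundles. It is of finite type. Suppose that its general fiber is infinite. Then some irreducible component of $Q_{\rm red}$ dominates $S$ with fibers of positive dimension. Take a general point $F'\subset E_s|_Z$ of this component, and let $F''$ be the quotient. The tangent space to the fiber is $\operatorname{Hom}(F',F'')$, so this space is nonzero.

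By generic smoothness, $F'$ extends along every tangent vector to $S$. Hence the composition
$$T_sS\xrightarrow{\kappa_s}H^1(\mathcal End\,E_s|_Z)\to H^1(\mathcal Hom(F',F''))$$
is zero. The dual of the second map is the inclusion $\operatorname{Hom}(F'',F')\subset\operatorname{End}(E_s|_Z)$. The image of this inclusion consists of nilpotent endomorphisms annihilating the image of $\kappa_s$. By completeness it is zero. So $H^1(\mathcal Hom(F',F''))=0$.

But $\mathcal Hom(F',F'')$ has degree zero on a curve of arithmetic genus one, so its Euler characteristic is zero. Therefore $\operatorname{Hom}(F',F'')=0$, a contradiction. ∎

### Averaging over triangles

*Proof of Theorem 1.2(2).* Let $d\ge3$, and let $Y$ be a general union of $d$ lines. Then Lemma 6.1 applies to every triangle in $Y$.

Suppose that $E$ is not stable on a general curve $C$ of degree $d$. Then some irreducible component of a relative Quot scheme dominates $|\mathcal O(d)|$, and its general point is a subbundle $F\subset E|_C$ of rank $0<\rho<r$ with
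$$\chi(F)\ge\frac\rho r\,\chi(E|_C).$$
If $E|_C$ is not semistable, we may take this inequality to be strict.

By properness, we can specialize over a discrete valuation ring to a subsheaf $F_0\subset E|_Y$ with the same Euler characteristic. At the generic point of a line of $Y$, the local ring of the total space is a discrete valuation ring with the same uniformizer as the base. The quotient is flat over the base, so it is free at this point. Thus $F_0$ has rank $\rho$ on every line. Its generic fibers define a system with $F_0\subset F^\sharp$. By (6.1),
$$\sum_Le_L\ge\sum_y\delta_y, \tag{6.2}$$
with strict inequality if $E|_C$ is not semistable.

Now add the inequalities of Lemma 6.1(a) over all triangles in $Y$. Each line lies in $\binom{d-1}2$ triangles, and each node is a vertex of $d-2$ triangles. We obtain
$$(d-1)\sum_Le_L\le2\sum_y\delta_y. \tag{6.3}$$
As $d\ge3$ and $\delta_y\ge0$, this excludes strict inequality in (6.2). ∎

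### The case of equality

*Proof of Theorem 1.2(3).* Let $d\ge4$, and suppose again that $E|_C$ is not stable. By (6.2) and (6.3), all $\delta_y$ vanish and $\sum e_L=0$. The inequality for each triangle is then an equality, so the three numbers $e_L$ of any triangle have sum zero. Comparing triangles with two common sides shows that all the $e_L$ are equal, and hence zero.

Thus the restriction of $E$ to a general union of four lines has a subbundle of rank $\rho$ with degree $\rho\mu$ on each line. We show that this subbundle comes from a subsheaf of $E$.

By constructibility, such a subbundle $F'$ exists on four independent generic lines $\ell_1,\dots,\ell_4$, over an algebraic closure $\Omega$ of $k(\ell_1,\dots,\ell_4)$. A bar will denote algebraic closure in $\Omega$. By Lemma 6.1(b), the restriction of $F'$ to $\ell_i\cup\ell_j\cup\ell_l$ is defined over $\overline{k(\ell_i,\ell_j,\ell_l)}$. Hence $F'|_{\ell_4}$ is defined over
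$$\overline{k(\ell_1,\ell_2,\ell_4)}\cap\overline{k(\ell_1,\ell_3,\ell_4)}\cap\overline{k(\ell_2,\ell_3,\ell_4)}=\overline{k(\ell_4)} .$$
In the same way, $F'|_{\ell_3}$ is defined over $\overline{k(\ell_3)}$.

The point $x=\ell_3\cap\ell_4$ is a generic point of $\mathbb P^2$. The subspace $F'(x)\subset E(x)\otimes\Omega$ is defined over each of the fields
$$\Omega_3=\overline{k(\ell_3)}(x),\qquad \Omega_4=\overline{k(\ell_4)}(x).$$
These fields are algebraically independent over $k(x)$, so their intersection is algebraic over $k(x)$.

Moreover, $k(x)$ is algebraically closed in $\Omega_4$. To see this, let $K$ be a finite extension of $k(x)$, and consider the normalization of $\mathbb P^2$ in $K$. By Bertini's theorem, the preimage of the generic line is geometrically integral. Thus $K\otimes_{k(x)}\Omega_4$ is a field, which is impossible if $k(x)\subsetneq K\subset\Omega_4$.

It follows that $F'(x)$ is defined over $k(x)$. It is therefore the generic fiber of a saturated subsheaf $E'\subset E$ of rank $\rho$. Outside finitely many points $E'$ is a subbundle, and $\ell_4$ avoids these points. The subbundles $E'|_{\ell_4}$ and $F'|_{\ell_4}$ are both defined over $\overline{k(\ell_4)}$. They agree at $x$, which is a generic point of $\ell_4$ over this field, so they coincide. Hence $c_1(E')=\rho\mu$, contrary to the slope stability of $E$. ∎

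## 7. Examples and remarks

**Example 7.1.** Let $E$ be the exceptional bundle on $\mathbb P^2$ with $r=5$ and $c=2$. Then
$$(\varepsilon_0,\dots,\varepsilon_4)=(0,0,1,0,1).$$
The sums of four cyclically consecutive terms are $1,2,2,1,2$. Accordingly, $E$ splits as $\mathcal O(2)^3\oplus\mathcal O(1)^2$ on a general rational quartic.

**Remark 7.2.** The bounds in Theorem 1.2 are sharp. Lines and smooth conics are rational, so $E$ can be semistable on one of them only if $r$ divides $2c$. By Atiyah's classification [At], $E$ can be stable on a smooth cubic only if $\gcd(r,3c)=1$.

**Remark 7.3.** The bundle must be general. In characteristic zero, $\operatorname{Sym}^2T_{\mathbb P^2}$ is stable, but it splits as $\mathcal O(2)\oplus\mathcal O(3)\oplus\mathcal O(4)$ on every line.

**Example 7.4.** In Theorem 1.2(4), the pull-back need not be semistable even if $g>0$. Let $E$ be the kernel of the evaluation map $\Omega_{\mathbb P^2}(1)^3\to\mathcal O$. It is the exceptional bundle of slope $-3/5$. Let $f:C\to\mathbb P^2$ be a map of degree 4 from an elliptic curve.

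The bundle $f^*\Omega_{\mathbb P^2}(1)$ has rank 2 and degree $-4$, so it contains a line bundle $N$ of degree at least $-2$. Since $h^0(N^{-1})\le2$, the three components of the map $N^3\to\mathcal O_C$ are linearly dependent. Thus $N$ embeds in $f^*E$, whose slope is $-12/5<-2$.

**Remark 7.5.** Suppose that (1.2) fails. Then a general Steiner bundle is a direct sum of copies of two consecutive members of the sequence formed by $\mathcal O$ and the exceptional Steiner bundles [Ka, Br]. The exceptional Steiner bundles are the general ones for which equality holds in (1.2). Applying Theorem 1.3(1) to the summands gives the splitting type in this case too.

## 8. Properties of general bundles

In this section $E$ is either a general deformation of a simple bundle on $\mathbb P^2$, or a general Steiner bundle satisfying (1.2).

### Frobenius pull-backs

**Proposition 8.1.** *The bundle $E$ is slope semistable. In positive characteristic, so are all its Frobenius pull-backs.*

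*Proof.* Let $E_1$ be $E$ or one of its Frobenius pull-backs, and let $E'\subset E_1$ be a nonzero saturated subsheaf. It is a subbundle outside a set of codimension at least two. A general map $f:\mathbb P^1\to\mathbb P^n$ of degree $r$ avoids this set, and $f^*E\cong\mathcal O(c)^r$. Thus $f^*E_1$ is a direct sum of line bundles of equal degree, and $f^*E'$ is a subbundle of it. This gives $\mu(E')\le\mu(E_1)$. ∎

### Theta divisors

**Proposition 8.2.** *Let $f:C\to\mathbb P^n$ be one of the general curves of degree $d$ in Theorem 1.2(1), Theorem 1.2(4) or Theorem 1.3. Suppose that $r$ divides $dc$. Then*
$$H^0(f^*E\otimes A)=H^1(f^*E\otimes A)=0$$
*for a general line bundle $A$ of degree $g(C)-1-d\mu$. In particular, $f^*E$ is semistable and has a theta divisor.*

*Proof.* The Euler characteristic of $f^*E\otimes A$ is zero and $f^*E$ is balanced, so both groups vanish. A subbundle of $f^*E$ of larger slope would have positive Euler characteristic after twisting by $A$, and would give a nonzero section. ∎
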